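\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\Rbb}{\mathbb R}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Dbb}{\mathbb D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp number of hot spots for the mixed eigenvalue problem with several small Dirichlet regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on a smooth, positively curved planar domain with Dirichlet conditions on $k\geq 2$ short boundary arcs of polynomially comparable lengths, the first mixed eigenfunction has at most $3k-5$ interior critical points, of which at most $k-2$ are local maxima. Both bounds are attained for every $k$. The same bounds hold for the mean exit time under a smallness condition that involves neither $k$ nor the relative sizes of the arcs. We also treat interior Dirichlet regions in arbitrary convex domains, and we answer a question of Hatcher on the role of connectivity.
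\end{abstract}

\section{Introduction}\label{intro}

Fix a bounded convex domain $\Omega\subseteq\Rbb^2=\Cbb$ of diameter $d$ and a compact set $D\subseteq\overline\Omega$ that does not disconnect $\Omega$. We study the lowest eigenvalue $\lambda_1^D$ of the problem
\begin{equation}\label{mixedeqn}
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega\setminus D,\\
u=0&\text{on }D,\\
\partial_\nu u=0&\text{on }\partial\Omega\setminus D,
\end{cases}
\end{equation}
and its eigenfunction $u_1^D\geq0$. The problem is posed weakly in $H^1_D(\Omega)$, the closure in $H^1(\Omega)$ of the smooth functions vanishing near $D$, and we always assume that $\lambda_1^D>0$. We write $\tau^D$ for the solution of $-\Delta\tau=1$ with the same boundary conditions. This is the \emph{mean exit time} of reflected Brownian motion through $D$. A \emph{window} is a closed subarc of $\partial\Omega$ of positive length. Critical points and local maxima are counted in the open set $\Omega\setminus D$.

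Hatcher \cite{H} proved that $u_1^D$ has no critical points if $D$ is connected and small, and showed by example that this fails without connectivity. We determine how many critical points several windows can create.

\begin{thm}\label{mainthm}
Suppose that $\partial\Omega$ is smooth and has positive curvature. Let $k\geq2$ and $A\geq1$. There exists $\epsilon>0$ such that if $0<t<\epsilon$ and $D$ is a union of $k$ windows with lengths in $[t^A,t]$, then $u_1^D$ has
\[
\text{at most $3k-5$ critical points, of which at most $k-2$ are local maxima.}
\]
For every $k\geq 2$ there are $\Omega$ and $A$ for which both bounds are attained for all small $t$. The bound $k-2$ can also be attained with windows of equal length.
\end{thm}

The constant $\epsilon$ does not depend on the positions of the windows, which need not be separated. For the mean exit time the smallness condition is also independent of their number and of their relative sizes.

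\begin{thm}\label{exitthm}
Suppose that $\partial\Omega$ is smooth. There exists $\lambda_0>0$, depending only on $\Omega$, such that if $D$ is a union of $k\geq2$ windows and $\lambda_1^D\leq\lambda_0$, then $\tau^D$ has at most $3k-5$ critical points, of which at most $k-2$ are local maxima. For every $k$, both bounds are attained on a suitable domain.
\end{thm}

The next result requires neither smoothness nor comparable sizes, and it allows $D$ to meet the interior.

\begin{thm}\label{generalthm}
Let $\Omega$ be any bounded convex domain, let $k\geq2$, and let $\delta>0$. There exists $\epsilon>0$ such that if $D$ is a union of $k$ compact sets of diameter at most $\epsilon$, then $u_1^D$ has at most $2k-4$ local maxima at distance at least $\delta$ from $\partial\Omega\cup D$. If $D\subseteq\partial\Omega$, then it has at most $k-2$.
\end{thm}

\begin{remk}
Some smallness is necessary: if $D$ consists of two opposite sides of a rectangle, then $u_1^D$ and $\tau^D$ are maximal along a whole segment. Example \ref{traps} shows that $2k-4$ cannot be lowered below $2k-8$, but we do not know the best additive constant. Nor do we know whether the lower bound $t^A$ can be removed from Theorem \ref{mainthm}. Our values of $\epsilon$ come from compactness and are not explicit.
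\end{remk}

In \cite[Remark 1.2]{H}, Hatcher leaves open whether connectivity is needed when $D$ is a subset of $\partial\Omega$ of small diameter. The answer depends on the regularity of the boundary.

\begin{thm}\label{connthm}
If $\partial\Omega$ is smooth, then there exists $\epsilon>0$ such that $u_1^D$ has no critical points for any $D\subseteq\partial\Omega$ of diameter at most $\epsilon$, connected or not. On a square there are unions $D$ of two windows, of arbitrarily small diameter, for which $u_1^D$ has a critical point.
\end{thm}

Rauch's hot spots conjecture (see \cite{BB}) predicts that second Neumann eigenfunctions take their extreme values only on the boundary. It was recently proved for smooth simply connected planar domains in the preprint \cite{OAI}, and this has been extended to Lipschitz domains \cite{Ban}. It fails for some planar domains with holes \cite{BW} and for some convex bodies of high dimension \cite{dDP}. In the mixed problem, the maxima of $u_1^D$ are the places that stay hottest when the domain is cooled through $D$. Conditions that keep them on the boundary are given in \cite{P,BPP,H0,LY,AR,H,H2,BF}. We are not aware of an earlier bound on their number in terms of the number of Dirichlet components.

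As $D$ shrinks to points $y_1,\dots,y_k$, a rescaling of $u_1^D$ approaches a solution of
\begin{equation}\label{limiteqn}
\Delta T=-1+\sum_{j=1}^k m_j\delta_{y_j},\qquad m_j\geq0,\quad \sum_j m_j=|\Omega|,
\end{equation}
with Neumann conditions away from the \emph{sinks} $y_j$. This is familiar from the theory of small traps (see, e.g., \cite{KTW}), and we make it precise in Section \ref{estimates}. The core of the paper is a form of the following statement that is stable under perturbation.

\begin{prop}\label{limitprop}
Let $T$ solve (\ref{limiteqn}) on a bounded convex domain with $k\geq2$ sinks, of which $\ell$ are interior. Then $T$ has at most $k-2+\min(\ell,k-2)$ local maxima.
\end{prop}

The map $F(z)=z+2\nabla T(z)$ is antiholomorphic, and nondegenerate maxima of $T$ are attracting fixed points of $F$. We show that convexity and the Neumann condition make $F$ a proper map from $F^{-1}(\Omega)$ to $\Omega$ of degree at most $k-1$. Fatou's argument then assigns a branch point of $F$ to each maximum.

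\begin{remk}
Counting zeros by Fatou's theorem is an idea of Khavinson and \'Swi\k{a}tek \cite{KS}. Their bound $3n-2$ for the harmonic polynomials $z-\overline{p(z)}$, shown to be sharp by Geyer \cite{G}, agrees with ours when $n=k-1$. The method has been applied to gravitational lenses \cite{KN}, to Green's functions of tori \cite{BE,CFL}, and to the Dirichlet torsion function of certain algebraic domains \cite{LR}. Those applications involve rational or elliptic functions. Here $F$ is defined only on $\Omega$ and is not explicit, and the degree bound of Lemma \ref{degree} takes the place of a formula. Convexity enters that lemma through comparison with a radial function, as it does in the work of Miyamoto \cite{M} and Hatcher \cite{H}.
\end{remk}

The paper is arranged as follows. Section \ref{estimates} describes $u_1^D$ when $D$ is small. Section \ref{proofs} proves all of the upper bounds. Section \ref{examples} contains the examples that complete Theorems \ref{mainthm}, \ref{exitthm}, and \ref{connthm}.

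\section{First mixed eigenfunction estimates}\label{estimates}

Let $f:\Dbb\to\Omega$ be a Riemann map, extended to the closures, and let $\Phi=f^{-1}$. Since $\Omega$ is convex, $|f'|\geq|f'(0)|/4$, so $\Phi$ is Lipschitz. Also $f$ is H\"older continuous, and it is a diffeomorphism of the closures if $\partial\Omega$ is smooth; see \cite{Pom}. Define the symmetric kernel
\[
K(z,y)=\frac1{2\pi}\log\Big(|\Phi(z)-\Phi(y)|\,\big|1-\Phi(z)\overline{\Phi(y)}\big|\Big),
\qquad K\mu(z)=\int K(z,y)\,d\mu(y).
\]
Then $K\leq C$ and $|K(z,y)|\leq C(1+|\log|z-y||)$, so $y\mapsto K(\cdot,y)$ is continuous from $\overline\Omega$ to $L^2(\Omega)$. For $y\in\Omega$ we have $\Delta K(\cdot,y)=\delta_y$, and $K(f(\cdot),y)$ has radial derivative $1/2\pi$ on $\partial\Dbb$. We write $dA$ for area and $ds$ for arc length on $\partial\Omega$.

\begin{lem}\label{rep}
Let $v\in W^{1,1}(\Omega)$, and let $\mu$ be a finite signed measure on $\overline\Omega$ with $\int_\Omega\nabla v\cdot\nabla\phi=-\int\phi\,d\mu$ for all Lipschitz $\phi$. Then $v-K\mu$ is constant almost everywhere.
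\end{lem}
\begin{proof}
Let $\chi\in C_c^\infty(\Omega)$ have integral zero, and put $\phi=K(\chi\,dA)$. Then $\Delta\phi=\chi$, and $\phi\circ f$ is smooth on $\overline\Dbb$ with zero normal derivative. Integrating by parts in the disk gives $\int\nabla v\cdot\nabla\phi=-\int v\chi$. Hence $\int v\chi=\int\phi\,d\mu=\int\chi K\mu$.
\end{proof}

Accordingly, a solution of (\ref{limiteqn}) means $K(\sigma-dA)$ plus a constant, where $\sigma=\sum m_j\delta_{y_j}$. From now on we write $\lambda=\lambda_1^D$ and normalize $u=u_1^D$ by $\int_\Omega u=|\Omega|$.

\begin{lem}\label{flux}
There is a positive measure $\sigma_D$ on $D$ of mass $|\Omega|$ such that
\begin{equation}\label{weak}
\int_\Omega\nabla u\cdot\nabla\phi=\lambda\int_\Omega u\phi-\lambda\int\phi\,d\sigma_D
\end{equation}
for all Lipschitz $\phi$. Consequently
\begin{equation}\label{TD}
u=c_D+\lambda T_D,\qquad T_D=K(\sigma_D-u\,dA),
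\end{equation}
with $c_D$ constant. For small $\lambda$ we have $\|u-1\|_{H^1}\leq C\sqrt\lambda$, $|c_D-1|\leq C\lambda$, and $u\leq C$, where $C$ depends only on $\Omega$. Likewise, $\tau^D$ differs by a constant from $K(\sigma'_D-dA)$ for a positive measure $\sigma'_D$ on $D$ of mass $|\Omega|$.
\end{lem}
\begin{proof}
For $\phi\geq0$, test the equation with $\phi\min(u/s,1)\in H^1_D(\Omega)$, discard the term $s^{-1}\int_{\{u<s\}}\phi|\nabla u|^2\geq0$, and let $s\to0$. This gives $\int\nabla u\cdot\nabla\phi\leq\lambda\int u\phi$, with equality when $\phi$ vanishes near $D$. The Riesz representation theorem yields $\sigma_D$, the choice $\phi=1$ gives its mass, and Lemma \ref{rep} gives (\ref{TD}). The argument for $\tau^D$ is the same.

By the Poincar\'e inequality, $\|u-1\|_{H^1}^2\leq C\lambda\|u\|_{L^2}^2$, which gives the first estimate. The bounds on $K$ then give $\|T_D\|_{L^2}\leq C$ and $T_D\leq C$, and the other two estimates follow.
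\end{proof}

Given a sequence $D_n$, we write $\lambda_n$, $u_n$, $\sigma_n$, and $T_n$ for the corresponding objects.

\begin{lem}\label{converge}
Let each $D_n$ be a union of $k$ compact sets of diameter at most $t_n\to0$. Then $\lambda_n\leq C/\log(1/t_n)$. Along a subsequence, $D_n$ converges in the Hausdorff metric to a set $Y$ of at most $k$ points, $\sigma_n$ converges weakly to a measure $\sigma$ on $Y$, and
\[T_n\to T=K(\sigma-dA)\]
in $C^\infty$ on compact subsets of $\Omega\setminus Y$. If $\partial\Omega$ is smooth, this holds on compact subsets of $\overline\Omega\setminus Y$.
\end{lem}
\begin{proof}
About a point of each of the $k$ sets, take the radial function that is $0$ for $r\leq2t_n$, is $1$ for $r\geq\sqrt{t_n}$, and is affine in $\log r$ in between. The minimum of these $k$ functions has Rayleigh quotient at most $C/\log(1/t_n)$. The subsequence exists by compactness. Since $u_n\to1$ in $L^2$, we get $T_n\to T$ in $L^2$. Away from $D_n$ we have $\Delta T_n+\lambda_nT_n=-c_{D_n}$ with Neumann conditions, and elliptic estimates finish the proof.
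\end{proof}

\begin{lem}\label{masses}
In Lemma \ref{converge}, suppose that $\partial\Omega$ is smooth and that $D_n$ is a union of $k$ windows.
\begin{enumerate}
\item[(a)] If their lengths lie in $[t_n^A,t_n]$, then $\sigma(\{y\})>0$ for every $y\in Y$.
\item[(b)] If they have fixed distinct centers $y_j$ and lengths $t_n^{a_j}$, then $a_j\sigma(\{y_j\})$ is independent of $j$. In this case $\sigma'_{D_n}$ also converges to $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $I$ be one of the windows and $L$ its length. Choose a smooth probability density $\chi\leq C/L$ on $\partial\Dbb$ supported in $\Phi(I)$, and put
\[\phi(y)=-\frac1\pi\int_{\partial\Dbb}\log|\zeta-\Phi(y)|\,\chi(\zeta)\,|d\zeta|.\]
Then $\phi\leq\pi^{-1}\log(1/L)+C$ everywhere, and $\phi\geq\pi^{-1}\log(1/L)-C$ on $I$. Also $\|\phi\|_{L^2}\leq C$, and $|\phi|\leq C_\delta$ at distance at least $\delta/2$ from $I$. The function $\phi\circ f$ is harmonic with normal derivative $\chi-1/2\pi$. As $u_n$ vanishes on $I$, equation (\ref{weak}) becomes
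\begin{equation}\label{massid}
\int\phi\,d\sigma_n=b_n+O(1),
\end{equation}
where $b_n$ is the mean of $\lambda_n^{-1}u_n\circ f$ over $\partial\Dbb$. By the trace theorem and the two previous lemmas, $b_n=(1+o(1))/\lambda_n\geq c\log(1/t_n)$ for some $c>0$.

For (a), use windows converging to $y$. Then (\ref{massid}) gives $\liminf\sigma_n(B(y,\delta))\geq\pi c/A$ for every $\delta>0$. For (b), it gives $\pi^{-1}a_j\log(1/t_n)\,\sigma_n(I_j)=b_n+O(1)$ for the $j$th window $I_j$, and $b_n$ does not depend on $j$. The same identity holds for $\sigma'_{D_n}$, with $\tau^{D_n}$ in place of $u_n/\lambda_n$.
\end{proof}

The last estimate of this section keeps critical points away from any group of windows that carries a definite share of $\sigma_D$.

\begin{lem}\label{away}
Suppose that $\partial\Omega$ is smooth, $D\subseteq\partial\Omega$, and $\lambda$ is small. There is a constant $C$, depending only on $\Omega$, such that every critical point $z\in\Omega$ of $u$ satisfies
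\[\int\frac{d\sigma_D(y)}{|z-y|^2}\leq C.\]
\end{lem}
\begin{proof}
Transfer $\sigma_D$ to $\partial\Dbb$ by $\Phi$. For $w\in\Dbb$, write $r=|w|$ and $J_p(w)=\int|w-\eta|^{-p}\,d\sigma_D(\eta)$. Note that $J_1\geq|\Omega|/2$. We have
\[T_D(f(w))=\frac1\pi\int\log|w-\eta|\,d\sigma_D(\eta)-W(w),\qquad W=K(u\,dA)\circ f.\]
The function $\rho=\Delta W=|f'|^2\,u\circ f$ is bounded, so $W$ is bounded in $C^1(\overline\Dbb)$. Moreover, $E=r\partial_rW-|\Omega|/2\pi$ vanishes on $\partial\Dbb$. Differentiating gives
\begin{equation}\label{radial}
r\partial_r(T_D\circ f)=-\frac{1-r^2}{2\pi}J_2-E.
\end{equation}
By (\ref{TD}) we have $|\nabla(u\circ f)|\leq CJ_1$, so $|\Delta E|=|2\rho+r\partial_r\rho|\leq CJ_1$. For $|\eta|=1$, a direct computation gives
\[-\Delta\frac{1-r^2}{|w-\eta|}=\frac1{|w-\eta|}\Big(2+\frac{1-r^2}{|w-\eta|^2}\Big)\geq\frac2{|w-\eta|}.\]
The maximum principle therefore yields $|E|\leq C(1-r^2)J_1$. At a critical point, (\ref{radial}) now gives $J_2\leq CJ_1\leq C(|\Omega|J_2)^{1/2}$. Thus $J_2$ is bounded there, and the lemma follows because $\Phi$ is Lipschitz.
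\end{proof}

\section{Proofs of main results}\label{proofs}

A degenerate critical point of the limit $T$ may split into several critical points of $u_1^D$. We therefore begin by attaching multiplicities to critical points.

\begin{defn}
Let $\Delta T=-1$ near a critical point $p$. Choose orthonormal coordinates centered at $p$ with $T_{xy}(0)=0$ and $T_{yy}(0)\leq-1/2$. Near $p$ the set $\{T_y=0\}$ is an analytic curve $y=\xi(x)=O(x^2)$. Put $g(x)=T(x,\xi(x))$, so that $g'=T_x$ along the curve. The \emph{order} $m(p)$ is the order of vanishing of $g'$ at $0$. If it is finite, write
\[g'(x)=ax^{m}+O(x^{m+1}),\qquad a\neq0,\quad m=m(p).\]
Then $p$ is an isolated zero of $\nabla T$. Its index $i(p)$ is $0$ if $m$ is even and $-\operatorname{sgn}a$ if $m$ is odd. The \emph{weight} of $p$ is
\[n(p)=\tfrac12\big(m(p)+i(p)\big).\]
\end{defn}

The weight is a non-negative integer, and it vanishes only at nondegenerate saddles.

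\begin{lem}\label{stable}
If $m(p)<\infty$, then $p$ has a neighborhood in which every function $V$ sufficiently close to $T$ in $C^{m(p)+2}$ has at most $m(p)$ critical points and at most $n(p)$ local maxima.
\end{lem}
\begin{proof}
In a small fixed rectangle about $p$, form the function $\tilde g$ from $V$ as $g$ was formed from $T$. Critical points of $V$ correspond to zeros of $\tilde g'$, and by Rolle's theorem there are at most $m(p)$ of these. At a local maximum of $V$, the function $\tilde g'$ changes sign from positive to negative. Since $\tilde g'$ and $g'$ have the same signs at the endpoints, the number of such changes minus the number of opposite changes is $i(p)$. So there are at most $(m(p)+i(p))/2$ of them.
\end{proof}

Now let $\Delta T=-1$ on $\Omega$ minus a finite set. Identifying $\nabla T$ with $T_x+iT_y$, define
\[F(z)=z+2\nabla T(z),\qquad U=F^{-1}(\Omega)\subseteq\Omega.\]
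Since $\partial_zF=1+\Delta T=0$, the map $F$ is antiholomorphic. Its fixed points are the critical points of $T$, and they lie in $U$. To avoid confusion, we call the zeros of $\partial_{\bar z}F$ \emph{branch points}.

We will use the Leau--Fatou theorem in the following form \cite[\S10]{Mil}. Let $G(z)=z+bz^m+O(z^{m+1})$ be holomorphic, with $b\neq0$ and $m\geq2$. For each of the $m-1$ unit vectors $v$ with $bv^{m-1}<0$, there is an injective holomorphic map $\psi$ from $\{\re\zeta>0\}$ into any given neighborhood of $0$ such that $G(\psi(\zeta))=\psi(\zeta+1)$. The $G$-orbits in its image tend to $0$ tangent to the ray through $v$.

\begin{lem}\label{fatou}
Suppose that $U\neq\Omega$ and that $F:U\to\Omega$ is proper with at most $r$ branch points. Then every critical point of $T$ has finite order, and $\sum_p n(p)\leq r$.
\end{lem}
\begin{proof}
Let $G=F\circ F$. Each iterate $G^j$ is a proper holomorphic map from an open subset of $\Omega$ to $\Omega$. Its branch values lie on the forward $F$-orbits of the branch points of $F$, which we call \emph{branch orbits}. So if a simply connected domain $P\subseteq\Omega$ meets no branch orbit, then every local inverse of $G^j$ at a point of $P$ extends to a holomorphic map $P\to\Omega$. We show that at least $n(p)$ branch orbits converge to each critical point $p$.

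If $p$ is a nondegenerate saddle, there is nothing to prove. If $p$ is a nondegenerate maximum, then the eigenvalues of the Hessian lie in $(-1,0)$, so $|G'(p)|<1$. Let $P$ be a small disk about $p$ in which all orbits converge to $p$. If $P$ met no branch orbit, the inverses of $G^j$ fixing $p$ would be uniformly bounded on $P$ and would have derivatives $G'(p)^{-j}$ at $p$. This contradicts Cauchy's estimate.

Suppose that $p=0$ is degenerate. The Hessian is then $\operatorname{diag}(0,-1)$, so $F(z)=\bar z+O(|z|^2)$. For $z=x+i\xi(x)$ we have $F(z)=z+2g'(x)$. If $g'\equiv0$, then $G$ fixes a curve, so it is the identity on a component of its domain. By properness this component is mapped onto $\Omega$. It therefore equals $\Omega$, contrary to $U\neq\Omega$. Thus $m=m(p)$ is finite.

Since $\partial_x\nabla T(0)=0$, we have $\nabla T(F(z))=g'(x)+O(x^{m+1})$ on the curve. Hence $G(z)-z=4ax^m+O(x^{m+1})$ on the curve, and because $G$ is holomorphic,
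\[G(z)=z+4az^m+O(z^{m+1}).\]
Let $v$ be a unit vector with $av^{m-1}<0$, let $\psi$ be given by the Leau--Fatou theorem, and let $P$ be its image. Suppose that $P$ meets no branch orbit. Let $h_j:P\to\Omega$ be the inverse of $G^j$ that sends $\psi(1+j)$ to $\psi(1)$. Then $\zeta\mapsto h_j(\psi(\zeta+j))$ extends $\psi$ to $\{\re\zeta>-j\}$. Letting $j\to\infty$ produces a bounded nonconstant entire function, which is impossible.

So some branch orbit meets $P$. It converges to $p$ alternately along the directions $v$ and $\bar v$. Distinct sets $\{v,\bar v\}$ therefore account for distinct branch orbits. Exactly $1+i(p)$ of the $m-1$ directions $v$ are real, so the number of these sets is $(m+i(p))/2=n(p)$.
\end{proof}

The next lemma verifies the hypotheses of Lemma \ref{fatou}. It is here that the convexity of $\Omega$ is essential.

\begin{lem}\label{degree}
Let $k\geq1$, and suppose that one of the following holds.
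\begin{enumerate}
\item[(i)] $T$ solves (\ref{limiteqn}) with $k$ distinct sinks of positive mass, of which $\ell$ are interior.
\item[(ii)] $\partial\Omega$ is smooth, $D\neq\partial\Omega$ is a union of $k$ disjoint windows, $T=\tau^D$, and $|\nabla T|\geq d$ on the relative interior of $D$. In this case put $\ell=0$.
\end{enumerate}
Then $U\neq\Omega$, and $F:U\to\Omega$ is proper of degree at most $k-1$. In particular $U$ is empty if $k=1$. If $k\geq2$, then $F$ has at most $k-2+\min(\ell,k-2)$ branch points in $U$.
\end{lem}
\begin{proof}
If $U=\Omega$, then $|\nabla T|\leq d/2$ throughout $\Omega$. This is false in case (i) because $T$ is unbounded, and it is false in case (ii) by hypothesis.

\emph{An orthogonality relation.} In both cases $T=K(\sigma-dA)$ up to a constant, and in case (ii) we have $\sigma\geq d\cdot ds$ on $D$. For $c\in\Omega$ put
\[H_c(z)=T(z)+\tfrac14|z-c|^2,\qquad d\omega_c(y)=\tfrac12(y-c)\cdot\nu(y)\,ds(y).\]
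Then $2\nabla H_c=F-c$. The measure $\omega_c$ has mass $|\Omega|$. By convexity, its density lies between $\frac12\dist(c,\partial\Omega)$ and $d/2$. Lemma \ref{rep} applied to $|z-c|^2/4$ shows that $H_c=K(\sigma-\omega_c)$ up to a constant.

Transfer all measures to $\overline\Dbb$ by $\Phi$. Since $\Phi$ is Lipschitz, the image of $ds$ is at least a positive multiple of arc length on $\partial\Dbb$. With $e_w(\eta)=1/(w-\eta)$, we have
\begin{equation}\label{cauchy}
4\pi\,\partial_w(H_c\circ f)(w)=\int\big(e_w(\eta)+e_w(1/\bar\eta)\big)\,d(\sigma-\omega_c)(\eta).
\end{equation}
The zeros of this meromorphic function correspond, with multiplicity, to the solutions of $F=c$.

Let $R$ be a rational function that is finite and real on $\partial\Dbb$. Suppose that each of its poles in $\Dbb$ is a zero of (\ref{cauchy}) of at least the same order. We claim that
\begin{equation}\label{orth}
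\int\re R\;d(\sigma-\omega_c)=0.
\end{equation}
Indeed, let $Q$ be the sum of the principal parts of $R$ in $\Dbb$. By reflection, $R(\eta)-Q(\eta)-\overline{Q(1/\bar\eta)}$ is constant. The function $Q$ is a linear combination of the derivatives $\partial_w^je_w$ at zeros $w$ of (\ref{cauchy}) of order greater than $j$. Hence $Q(\eta)+Q(1/\bar\eta)$ has integral zero against $\sigma-\omega_c$. Constants also have integral zero, and taking real parts gives (\ref{orth}).

Below we use the identity $(\eta-w)(1-\bar w\eta)=\eta|\eta-w|^2$ for $|\eta|=1$.

\emph{The degree.} Suppose that (\ref{cauchy}) has $k$ zeros $w_1,\dots,w_k$, repeated according to multiplicity. In case (i), let $\eta_j=\Phi(y_j)$ and take
\[R(\eta)=\prod_{j=1}^k\frac{(\eta-\eta_j)(1-\bar\eta_j\eta)}{(\eta-w_j)(1-\bar w_j\eta)}.\]
This function vanishes on the support of $\sigma$ and is positive at all but finitely many points of $\partial\Dbb$, contradicting (\ref{orth}).

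In case (ii), let $q$ be a real trigonometric polynomial of degree $k$ that is positive on the interior of $\Phi(D)$ and negative off $\Phi(D)$. Take
\[R(\eta)=\frac{\eta^kq(\eta)}{\prod_j(\eta-w_j)(1-\bar w_j\eta)}.\]
On $\partial\Dbb$ it has the same sign as $\sigma-\omega_c$, again contradicting (\ref{orth}). So every $c\in\Omega$ has at most $k-1$ preimages.

\emph{Properness.} Let $F(z_n)=c_n\to c\in\Omega$. Interior sinks are poles of $F$, so the $z_n$ do not accumulate there. It remains to exclude the possibility that $w_n=\Phi(z_n)\to\zeta\in\partial\Dbb$.

Suppose first that we are in case (i) and that $\zeta=\eta_j$ for some $j$. The functions
\[R_n(\eta)=\frac{(\eta-\zeta)(1-\bar\zeta\eta)}{(\eta-w_n)(1-\bar w_n\eta)}\]
are non-negative on $\partial\Dbb$, vanish at $\zeta$, and tend to $1$ elsewhere in $\overline\Dbb$. Thus $\int\re R_n\,d\sigma\to|\Omega|-m_j$, while $\liminf\int R_n\,d\omega_{c_n}\geq|\Omega|$ by Fatou's lemma. This contradicts (\ref{orth}).

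In all remaining cases there is a real trigonometric polynomial $q$ of degree at most one that has the sign of $\sigma-\omega_{c_n}$ on a fixed arc about $\zeta$ and has at most a simple zero at $\zeta$. (We may take $q=\pm1$ unless $\zeta$ is an endpoint of a window.) On this arc $|\sigma-\omega_{c_n}|$ is at least a fixed positive multiple of arc length. Apply (\ref{orth}) to
\[R_n(\eta)=\frac{\eta\, q(\eta)}{(\eta-w_n)(1-\bar w_n\eta)}.\]
The contribution of the arc tends to $+\infty$, because $|q(\eta)|/|\eta-\zeta|^2$ is not integrable. The remaining contribution is bounded. This contradiction proves properness.

\emph{Branch points.} Assume that $U$ is not empty. Each component $U_j$ is mapped properly onto $\Omega$ with some degree $d_j$, and $\sum d_j\leq k-1$. The component $U_j$ has at most $d_j$ boundary components, so it has $\beta_j\leq d_j-1$ holes. By the Riemann--Hurwitz formula it contains $d_j-1+\beta_j$ branch points; see \cite[Chapter 1]{St}. As $\sum(d_j-1)\leq k-2$, it only remains to show that $\sum\beta_j\leq\ell$.

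Let $\Gamma$ be a cycle in $U$ with winding number zero about each interior sink. The open set $V$ of points about which $\Gamma$ has nonzero winding number has boundary in $\Gamma$. Its closure lies in $\Omega$ and contains no sink. The maximum principle, applied to the real linear functions of $F$, shows that $F(V)$ lies in the convex hull of $F(\Gamma)$, and hence in $\Omega$. So $V\subseteq U$, which means that $\Gamma$ is null-homologous in $U$. The winding numbers about the interior sinks thus embed $H_1(U)$ in $\mathbb Z^\ell$, and $\sum\beta_j\leq\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limitprop}]
Discard any sinks of zero mass, which can only lower the bound. By Lemmas \ref{fatou} and \ref{degree}, all critical points of $T$ have finite order, and
\begin{equation}\label{weightbound}
\sum_pn(p)\leq k-2+\min(\ell,k-2).
\end{equation}
Each local maximum has weight at least one.
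\end{proof}

\begin{proof}[Proof of Theorem \ref{generalthm}]
Take a sequence of counterexamples with $\epsilon\to0$, and apply Lemma \ref{converge}. Let $X$ be the compact set of points of $\Omega$ at distance at least $\delta/2$ from $\partial\Omega\cup Y$. For large $n$, the maxima in question lie in $X$, and they accumulate only at the finitely many critical points of $T$ in $X$. By Lemma \ref{stable} and (\ref{weightbound}), there are eventually at most $k-2+\min(\ell,k-2)\leq2k-4$ of them. If $D_n\subseteq\partial\Omega$, then $\ell=0$. In either case we have a contradiction.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{exitthm}]
Merging windows if necessary, we may assume that they are disjoint. We first check hypothesis (ii) of Lemma \ref{degree} for $T=\tau^D$. Since $\int u=\int\nabla T\cdot\nabla u$ and $\int|\nabla T|^2=\int T$, we have
\[\int_\Omega T\geq\frac{(\int u)^2}{\int|\nabla u|^2}\geq\frac1{C\lambda}\]
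for small $\lambda$. By Lemma \ref{flux}, $T(f(0))$ differs from the mean of $T$ by at most $C$. Let $h$ be the harmonic function on $\Dbb$ with the boundary values of $T\circ f$. Then $0\leq T\circ f-h\leq C$, so $h(0)\geq1/(C\lambda)-C$. Harnack's inequality gives
\[T(f(w))\geq h(0)\,\frac{1-|w|}{1+|w|}.\]
Hence $|\nabla T|\geq h(0)/(2\max|f'|)$ on the relative interior of $D$. All constants depend only on $\Omega$, so this is at least $d$ once $\lambda\leq\lambda_0(\Omega)$.

If only one window remains, then $U$ is empty and there are no critical points. Otherwise Lemmas \ref{fatou} and \ref{degree} show that at most $k-2$ critical points have index $0$ or $1$. These include the local maxima.

To count the critical points of index $-1$, fix $c\in\Omega$. For $0<\theta<1$, put
\[T_\theta=\theta^{-1}\Big(T+\frac{1-\theta}4|z-c|^2\Big).\]
Then $\Delta T_\theta=-1$, and the associated map is $F_\theta=c+(F-c)/\theta$. It is proper from $F^{-1}(c+\theta(\Omega-c))\subseteq U$ to $\Omega$. By Lemma \ref{fatou}, the critical points of $T_\theta$ are isolated, and at most $k-2$ of them have index $1$.

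For $0\leq s\leq\theta$, the zeros of $F(z)-c-s(z-c)$ lie in the compact set $F^{-1}(c+\theta(\overline\Omega-c))$. Their total index is therefore independent of $s$. At $s=0$ it is minus the degree of $F$, and at $s=\theta$ it is the total index of $\nabla T_\theta$. So $T_\theta$ has at most $(k-1)+(k-2)$ critical points of index $-1$. Each critical point of $T$ of index $-1$ has one of these nearby when $\theta$ is close to $1$, so $T$ has at most $2k-3$ of them. The total is at most $3k-5$.
\end{proof}

For Theorem \ref{mainthm} we must also control critical points that approach the boundary. The curvature forces them to be saddles.

\begin{lem}\label{collar}
Let $\partial\Omega$ be smooth, and let $q\in\partial\Omega$. Suppose that $T$ is smooth up to the boundary near $q$, with $\Delta T=-1$ and $\partial_\nu T=0$ there. Suppose that $V_j\to T$ in $C^3$ near $q$, that $\partial_\nu V_j\geq0$, and that $z_j\in\Omega$ are critical points of $V_j$ tending to $q$. Then $\nu(q)$ is an eigenvector of the Hessian of $T$ at $q$ with non-negative eigenvalue. If the curvature at $q$ is positive, then $z_j$ is a nondegenerate saddle for all large $j$.
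\end{lem}
\begin{proof}
Use coordinates $(s,x)$ centered at $q$, where $s$ is arc length and $x$ is distance to the boundary. If $\kappa(s)$ is the curvature, then
\[\Delta=\partial_x^2-\frac{\kappa}{1-\kappa x}\partial_x+\frac1{(1-\kappa x)^2}\partial_s^2+\frac{\kappa'x}{(1-\kappa x)^3}\partial_s.\]
At $q$ we have $\nabla T=0$, and the Neumann condition gives $T_{sx}=T_{ssx}=0$. Write $z_j=(s_j,x_j)$. Since $\partial_xV_j(s_j,0)\leq0=\partial_xV_j(s_j,x_j)$, we get $T_{xx}(q)\geq0$. This proves the first claim. It also gives $T_{ss}(q)=-1-T_{xx}(q)\leq-1$, so the second claim is clear if $T_{xx}(q)>0$.

Suppose that $T_{xx}(q)=0$. Differentiating $\Delta T=-1$ in $x$ gives
\[T_{xxx}(q)=-2\kappa T_{ss}(q)=2\kappa>0.\]
Let $g_j(x)$ be the value of $V_j$ along the curve $\{\partial_sV_j=0\}$, which is a graph over $x$. Define $g$ from $T$ in the same way. As $T_{sx}(q)=0$, we have $g'''(0)=T_{xxx}(q)>0$. So for large $j$ the function $g_j'$ is strictly convex on a fixed interval $[0,x_0]$. From $g_j'(0)\leq0=g_j'(x_j)$ we conclude that $g_j''(x_j)>0$. The Hessian determinant of $V_j$ at $z_j$ in these coordinates is $g_j''(x_j)\,\partial_s^2V_j(z_j)<0$.
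\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{mainthm}]
Take a sequence of counterexamples with $t_n\to0$, and apply Lemma \ref{converge}. By Lemma \ref{masses}(a), each point of $Y$ carries positive mass. Let $\Omega_0$ be $\Omega$ with the closed disks of radius $\delta$ about the points of $Y$ removed. By Lemma \ref{away}, if $\delta$ is small, then all critical points of $T_n$ lie in $\Omega_0$ for large $n$. Since $|\nabla T|\to\infty$ at $Y$, we may also assume that $|\nabla T|>2d$ on the circular parts of $\partial\Omega_0$.

Fix $c\in\Omega$, and put $V_{n,\alpha}=T_n+\frac\alpha2|z-c|^2$. By convexity, $\partial_\nu V_{n,\alpha}>0$ on $\partial\Omega\cap\partial\Omega_0$ when $\alpha>0$. There is a $\beta>0$ such that, for all large $n$ and all small $\alpha\geq0$, every critical point of $V_{n,\alpha}$ in the collar
\[\{z\in\Omega_0:\dist(z,\partial\Omega)\leq\beta\}\]
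is a nondegenerate saddle. Indeed, a sequence of exceptions with $\beta\to0$, $\alpha\to0$, and $n\to\infty$ would contradict Lemma \ref{collar}. The critical points of $T$ are isolated, so we may choose $\beta$ such that none of them is at distance exactly $\beta$ from $\partial\Omega$. Let $Z$ be the finite set of critical points of $T$ in $\Omega_0$ outside the collar. By (\ref{weightbound}), $\sum_Zn(p)\leq k-2$.

By Lemma \ref{stable}, for large $n$ the function $T_n$ has at most $\sum_Zm(p)$ critical points and at most $\sum_Zn(p)$ local maxima outside the collar. It has no local maxima in the collar. This proves the bound $k-2$.

Now fix a large $n$, and take $S<\infty$ distinct critical points of $T_n$ in the collar. They are nondegenerate, so they persist for $V_{n,\alpha}$ when $\alpha>0$ is small. All zeros of $\nabla V_{n,\alpha}$ in the collar have index $-1$. Hence the total index of $\nabla V_{n,\alpha}$ in $\Omega_0$ is at most $-S+\sum_Zi(p)$.

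On the other hand, none of the fields
\[(1-s)\nabla T_n+s\nabla T+\alpha(z-c),\qquad0\leq s\leq1,\quad0<\alpha\leq\tfrac12,\]
vanishes on $\partial\Omega_0$. On the circular parts this follows from the size of $\nabla T$, and on the rest the normal component is positive. These fields therefore have the same total index as $\nabla T+\frac12(z-c)=\frac12(F-c)$, which is at least $-(k-1)$ by Lemma \ref{degree}. Thus $S\leq k-1+\sum_Zi(p)$. The number of critical points of $T_n$, and so of $u_n$, is at most
\[k-1+\sum_Z\big(i(p)+m(p)\big)=k-1+2\sum_Zn(p)\leq3k-5.\]
This contradicts the choice of the sequence.
\end{proof}

\begin{proof}[Proof of the first statement of Theorem \ref{connthm}]
Take counterexamples $D_n$ with diameters tending to zero and critical points $z_n$. Apply Lemma \ref{converge} with $k=1$, so that $\sigma=|\Omega|\delta_y$. By Lemma \ref{away}, a subsequence of the $z_n$ converges to a point $q\neq y$, and $\nabla T(q)=0$. By Lemma \ref{degree}, $F$ takes no value in $\Omega$, so $q\in\partial\Omega$. Let $\mu\geq0$ be the eigenvalue given by Lemma \ref{collar}. Then
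\[F\big(q-x\nu(q)\big)=q-(1+2\mu)x\,\nu(q)+O(x^2).\]
This point lies in $\Omega$ for small $x>0$, a contradiction.
\end{proof}

\section{Examples}\label{examples}

Our first example proves the sharpness statements in Theorems \ref{mainthm} and \ref{exitthm}. Its arrangement of sinks resembles the polygonal lenses of Rhie \cite{R}.

\begin{eg}\label{sharp}
Let $k\geq2$, $N=4k$, and $0<\gamma<1$. On the convex sector
\[\Sigma=\{re^{i\theta}:0<r<1,\ 0<\theta<2\pi(k-1)/N\},\]
consider the function
\[T(z)=-\frac{r^2}4+\frac{1-\gamma}2\log r+\frac\gamma N\log|1+z^N|.\]
It satisfies $\Delta T=-1$, and it satisfies the Neumann condition away from its singularities. By Green's formula and Lemma \ref{rep}, it solves (\ref{limiteqn}) with $k$ boundary sinks. These are the origin, with mass $\pi(1-\gamma)(k-1)/N$, and the $k-1$ roots of $z^N=-1$ on the circular side, each with mass $\pi\gamma/N$.

On each of the $k-1$ rays where $z^N=-r^N$, we have $T_\theta=0$, $T_{\theta\theta}>0$, and
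\[rT_r=\frac{1-\gamma-r^2}2-\frac{\gamma r^N}{1-r^N}.\]
The right side has negative derivative and runs from $(1-\gamma)/2$ to $-\infty$. So each of these rays carries a nondegenerate saddle.

On each of the $k-2$ interior rays where $z^N=r^N$, we have $T_\theta=0$, $T_{\theta\theta}<0$, and
\[rT_r=\frac12\cdot\frac{1-r^N}{1+r^N}\big(h(r)-\gamma\big),\qquad h(r)=\frac{(1-r^2)(1+r^N)}{1-r^N}.\]
Here $h(0)=1$, and $h(e^{-s})=k^{-1}(1-s+O(s^2))$ as $s\to0$. Thus $\inf h<1/k=h(1^-)$. Choose for $\gamma$ a regular value of $h$ in $(\inf h,1/k)$. Then $h-\gamma$ has a zero with negative slope and a zero with positive slope. So each of these rays carries a nondegenerate maximum and a nondegenerate saddle. We have found $k-2$ maxima among
\[(k-1)+2(k-2)=3k-5\]
nondegenerate critical points.

Alternatively, take $\gamma=(k-1)/k$, which makes all $k$ masses equal. For $k\geq3$ the analytic function $h-\gamma$ passes from positive to negative values. So $T$ still has $k-2$ strict local maxima.

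To obtain a smooth domain, let $\Omega_j$ be smooth, positively curved domains converging to $\Sigma$ in the Hausdorff metric. By Carath\'eodory's kernel theorem, suitably normalized Riemann maps $f_j$ converge locally uniformly to the Riemann map $f$ of $\Sigma$. The areas converge as well, so $|f_j'|^2\to|f'|^2$ in $L^1(\Dbb)$. Move the sinks to $\partial\Omega_j$ by $f_j\circ f^{-1}$, multiply their masses by $|\Omega_j|/|\Sigma|$, and let $T^{(j)}$ solve (\ref{limiteqn}) with these data. The formula for $K$ shows that, up to constants, $T^{(j)}\circ f_j\to T\circ f$ in $C^\infty$ on compact subsets of $\Dbb$. So the nondegenerate critical points and strict maxima found above persist on $\Omega=\Omega_j$ for large $j$.

Let $m_1,\dots,m_k$ be the masses on this domain. Center at the $i$th sink a window of length $t^{a_i}$, where $a_i=\max_l m_l/m_i$. By Lemmas \ref{converge} and \ref{masses}(b), both $T_D$ and $K(\sigma_D'-dA)$ converge smoothly to $T^{(j)}$, up to a constant, on compact subsets of $\Omega$ as $t\to0$. Hence $u_1^D$ and $\tau^D$ attain the stated bounds for all small $t$. Equal masses give windows of equal length.
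\end{eg}

\begin{eg}\label{traps}
We show that $k\geq5$ small interior disks can create $2k-8$ local maxima. Let $n=k-3$. By Rhie's construction \cite{R} (see also \cite{LSL1}), there are points $z_j$ and numbers $\mu_j>0$ for which $\bar z=\sum_{j=1}^n\mu_j/(z-z_j)$ has $5n-5$ solutions. These solutions are nondegenerate by \cite{LSL2}. They are the critical points of
\[L(z)=-\tfrac14|z|^2+\tfrac12\sum_j\mu_j\log|z-z_j|.\]
Their indices sum to $1-n$, so $2n-2$ of them are maxima.

In the unit disk, place three equal sinks at the points $\frac12e^{2\pi ij/3}$. By symmetry, the solution of (\ref{limiteqn}) is a constant plus $-|z|^2/4+O(|z|^3)$ near the origin. Add sinks of mass $\pi s^2\mu_j$ at the points $sz_j$, and reduce the first three masses equally to compensate. For the resulting solution $T_s$, the functions $s^{-2}T_s(sz)$ converge to $L$ modulo constants as $s\to0$, smoothly on compact sets avoiding the $z_j$. Fix $s$ so small that $T_s$ has $2n-2=2k-8$ nondegenerate maxima.

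Let $D$ consist of the closed disks $D_j$ of radius $t^{1/m_j}$ about the $k$ sinks, where $m_j$ are their masses. Averaging (\ref{TD}) over $D_j$, where $u=0$, gives
\[\frac{\lambda\,\sigma_D(D_j)}{2\pi m_j}\log(1/t)=1+O(\lambda).\]
Since both families of masses sum to $|\Omega|$, it follows that $\sigma_D(D_j)\to m_j$ as $t\to0$. By Lemma \ref{converge}, for small $t$ the function $u_1^D$ has at least $2k-8$ local maxima that stay a fixed distance from $\partial\Omega\cup D$.
\end{eg}

The last example proves the second statement of Theorem \ref{connthm}.

\begin{eg}\label{corner}
Let $\Omega=(0,1)^2$, and let $D$ be the union of $[\epsilon/2,\epsilon]\times\{0\}$ and $\{0\}\times[\epsilon/2,\epsilon]$. The first eigenvalue is simple, so $u$ is symmetric about the diagonal. Near the origin, $u$ extends by reflection in the axes to a positive solution of $-\Delta u=\lambda u$. By symmetry its gradient at the origin is zero, and its Hessian there is $-\frac12\lambda u(0)$ times the identity. So $s\mapsto u(s,s)$ is strictly decreasing for small $s>0$.

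On the other hand, the formula for $K$ gives
\[T_D(0)\leq\pi^{-1}\log\epsilon+C,\qquad |T_D(\tfrac12,\tfrac12)|\leq C.\]
Hence $u(0)<u(\frac12,\frac12)$ for small $\epsilon$. The function $s\mapsto u(s,s)$ then has a local minimum in $(0,\frac12)$. By the symmetry about the diagonal, this is a critical point of $u$ in $\Omega$.
\end{eg}

\end{document}
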